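\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cmc}{\textsc{cmc}}
\newcommand{\ia}{{\rm({\it i\/})}}
\newcommand{\ii}{{\rm({\it ii\/})}}
\newcommand{\iii}{{\rm({\it iii\/})}}
\newcommand{\iv}{{\rm({\it iv\/})}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Neckradius bounds in arbitrary genus]{Neckradius Bounds for Constant Mean
Curvature Surfaces with Few Ends and Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The neckradii of an almost embedded \cmc\ surface with three ends satisfy the
spherical triangle inequalities, whatever the genus. Equality occurs only in
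genus zero. For four ends with rectangular symmetry we find the optimal bound
on the neckradius sum over all genera. Both results come from a decomposition
of the upper half of a coplanar surface into flat convex polygons.
\end{abstract}

\maketitle

A \emph{$k$-unduloid of genus $g$} is a connected, properly immersed surface
in~$\R^3$ with constant mean curvature~$1$ (\cmc), genus~$g$ and $k$~ends, which
is \emph{almost embedded}. This means that its ends are embedded and that it
bounds a properly immersed three-manifold into which the mean curvature vector
points. Each end converges to a Delaunay unduloid~\cite{kks}, and so has an axis
and a \emph{neckradius} $\rho_i\in(0,\frac12]$. The value $\frac12$ belongs to the
cylinder. We ask which neckradii can occur when there are few ends and the
genus is unrestricted.

For $k\le2$ there are only the sphere and the unduloids \cite{mee,kks}, whereas
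Kapouleas~\cite{kap} constructed examples for all $k\ge3$ and all~$g$. In genus
zero, Gro\ss e-Brauckmann and Kusner~\cite{gk} bounded the neckradii for two
symmetry types. These are the isosceles \emph{triunduloids} ($k=3$) and the
rectangular $4$-unduloids, for which $\rho_1+\rho_2\le\frac12$. With Sullivan they
went on to classify all triunduloids of genus zero~\cite{gks1}. The neckradii
which occur are exactly the solutions of the \emph{spherical triangle
inequalities}
\begin{equation}\label{tri}
 \rho_1\le\rho_2+\rho_3,\quad \rho_2\le\rho_3+\rho_1,\quad
 \rho_3\le\rho_1+\rho_2,\quad \rho_1+\rho_2+\rho_3\le1 .
\end{equation}
The classification extends to all genus zero surfaces with coplanar
axes~\cite{gks2}. These arguments conjugate one half of the surface to a minimal
surface in~$\s^3$, and they need that half to be simply connected. In positive
genus the only restriction on the neckradii that we know of is the balancing of
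forces, which would allow three cylindrical ends. For many ends, experiments
indicate that the genus zero bounds fail in genus one~\cite{gks3}.

Our main result is that \eqref{tri} holds for triunduloids of every genus, with
no symmetry assumption (Theorem~\ref{thtri}). Thus \eqref{tri} describes exactly
the neckradii of all triunduloids. In positive genus the inequalities are
strict, and the last one improves to
\[
 \rho_1+\rho_2+\rho_3+2\sqrt{\rho_1\rho_2\rho_3}<1 .
\]
The rectangular bound of~\cite{gk}, in contrast, does depend on the genus. Over
all genera we prove
\[
 \rho_1+\rho_2\le\frac{12-4\sqrt2}{7}=0.906\ldots,
\]
and we show that surfaces of genus one come arbitrarily close to this value
(Theorem~\ref{threct}). We also obtain a sharp bound for coplanar surfaces with
any number of ends: a thick end forces the other ends to spread out
(Theorem~\ref{thwedge}).

The proofs use a flat metric on the upper half of the surface, in which each
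curve of reflection shrinks to a point and each end becomes a segment whose
length is proportional to its force. The metric carries a locally convex
potential, which cuts it into convex polygons (Theorem~\ref{thcell}). Each
polygon is simply connected, so it can be conjugated. A length estimate for the
conjugate shows that a polygon adjacent to an end cannot be too shallow, while a
maximum principle shows that it cannot be too deep.

The graph dual to our polygons is an exactly balanced version of the graphs
used by Kapouleas~\cite{kap} and by Korevaar and Kusner~\cite{kk}. In the
language of statics, the potential is the Legendre transform of an Airy stress
function and the polygons form Maxwell's reciprocal figure. Flat polygons also
classify the coplanar minimal surfaces of genus zero, by work of Cos\'{\i}n and
Ros~\cite{cr}.

We do not determine the exact set of neckradii for a fixed positive genus, and
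we prove nothing about surfaces whose axes are not coplanar.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Ends, balancing and reflection}

Let $f\colon M\to\R^3$ be a $k$-unduloid with inward normal~$\nu$. Let $a_i$ be
the unit vector pointing out along the axis of the $i$th end, and call
$w_i:=\rho_i(1-\rho_i)$ its \emph{weight}. We call $M$ \emph{coplanar} if all
axes lie in one plane. We take this to be the horizontal plane $\R^2$, with upward
unit normal~$\kk$. The following results are due to Meeks~\cite{mee} and to
Korevaar, Kusner and Solomon~\cite{kks}; see also \cite{gks1,gks2}.

\begin{theorem}\label{thkks}
\ia\ Each end of a $k$-unduloid is a graph over an unduloid which decays
exponentially with all its derivatives, and $\sum w_ia_i=0$.\\
\ii\ Every triunduloid is coplanar.\\
\iii\ A coplanar $k$-unduloid is symmetric under reflection in~$\R^2$. Its
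upper half $M^+:=\{\langle f,\kk\rangle>0\}$ is connected. We have
$\langle\nu,\kk\rangle<0$ on~$M^+$ and $\langle\nu,\kk\rangle=0$ on~$\partial M^+$.
\end{theorem}

We call the finitely many components of $\partial M^+$ \emph{mirror curves}. Each
is either closed or runs out an end in both directions. If $M^+$ is a disk, then
$M$ has genus zero.

\subsection{Conjugate cousins}

We identify $\R^3$ with the imaginary quaternions and $\s^3$ with the unit
quaternions. Lawson's conjugate cousin~\cite{law} has the following first-order
description \cite[Thm.~1.1]{gks1}. On any simply connected \cmc\ surface there is
a map $\tilde f$ to~$\s^3$, unique up to left translation, with
\begin{equation}\label{cousin}
 d\tilde f=\tilde f\,(\nu\times df).
\end{equation}

\subsection{Genus zero}

We use the next theorem only for the case $g=0$ of our results and for the
construction of examples.

\begin{theorem}\label{thzero}
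\ia\ \cite{gks1,gkkrs} The moduli space of triunduloids of genus zero is
diffeomorphic to the space of ordered triples of distinct points of~$\s^2$ modulo
rotation. The distances in the triple are the numbers $2\pi\rho_i$. All these
surfaces are nondegenerate, that is, they have no nonzero $L^2$~Jacobi fields.\\
\ii\ \cite{gks2} A coplanar $k$-unduloid of genus zero with $k\ge3$ has at most
$k-2$ cylindrical ends.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A flat metric on the upper half}

From now on $M$ is a coplanar $k$-unduloid of any genus, with $k\ge3$.

\subsection{A curvature bound}

We identify tangent vectors with their images in~$\R^3$. Write the shape operator
as $A=-d\nu=1+S$, where $S$ is trace-free with eigenvalues $\pm\kappa$ and
$\kappa\ge0$. Set
\[
 u:=\langle f,\kk\rangle,\qquad q:=-\langle\nu,\kk\rangle,\qquad u^*:=q-u .
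\]
Then $\nabla q=A\nabla u$, and the equations $\Delta f=2\nu$ and
$\Delta\nu=-|A|^2\nu$ give
\begin{equation}\label{basic}
 \nabla u^*=S\nabla u,\qquad \Delta u=-2q,\qquad \Delta u^*=-2\kappa^2q .
\end{equation}

Consider an unduloid of weight $w$ with axis in~$\R^2$. Let $r$ be the distance to
the axis and $\theta\in[0,\pi]$ the angle around it, measured from~$\R^2$. The
meridians have inclination $\tau$ with $r\cos\tau-r^2=w$. Hence
\begin{equation}\label{und}
 u=r\sin\theta,\qquad u^*=\frac wr\sin\theta,\qquad \kappa=\frac w{r^2},
\end{equation}
and $+\kappa$ is the eigenvalue of $S$ along the parallels.

\begin{lemma}\label{lephi}
The function $\phi:=u^*/u$ extends smoothly to the mirror curves. There
$\phi=\kappa>0$ and $S\kk=\kappa\kk$. On $M^+$ we have $\phi>\kappa$.
\end{lemma}

\begin{proof}
The function $u^*$ is superharmonic on~$M^+$ and vanishes on the boundary. On the
ends it is asymptotic to the function in~\eqref{und}. So $u^*>0$ on~$M^+$. Along a
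mirror curve $\nabla u=\kk$ is the inward conormal, and it is a principal
direction because $\nu$ is horizontal. Thus $\phi$ extends smoothly, with value
$\langle S\kk,\kk\rangle$. This value is positive by Hopf's boundary lemma, so it
equals~$\kappa$.

The Hopf differential is holomorphic. Hence umbilics are isolated, and away from
them $\Delta\log\kappa=2(1-\kappa^2)$. From \eqref{basic} and $q=(1+\phi)u$ we get
\[
 \Delta\log\phi=2(1+\phi)\Big(1-\frac{\kappa^2}{\phi}\Big)
   +\Big(1-\frac{\kappa^2}{\phi^2}\Big)\frac{|\nabla u|^2}{u^2}.
\]
Therefore $\chi:=\log(\kappa/\phi)$ satisfies
\[
 \Delta\chi=(e^{2\chi}-1)\Big(2\phi+\frac{|\nabla u|^2}{u^2}\Big).
\]
It vanishes on the mirror curves, tends to $0$ on the ends by~\eqref{und}, and
tends to $-\infty$ at the umbilics. By the maximum principle, either $\chi<0$
on~$M^+$ or $\chi\equiv0$. In the second case $M$ has no umbilics. Its principal
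line field for $+\kappa$ is asymptotically tangent to the parallels of the ends,
so the Poincar\'e--Hopf theorem gives $2-2g-k=0$. This contradicts $k\ge3$.
\end{proof}

The inequality $u^*>0$ is the classical height estimate for \cmc\ graphs. The
number $1+\phi$ is the curvature of the sphere with center in $\R^2$ that is tangent
to~$M$ at the given point. Comparing such a sphere with the larger principal curvature is an idea from
the work of Brendle~\cite{bre} and of Andrews and Li~\cite{al} on tori.

\subsection{The metric and its potential}

Define the symmetric tensor
\[
 T:=u(\phi+S)=q-2u+uA .
\]
Denoting horizontal projection by a superscript~$h$, we set
\[
 \omega:=\frac1\pi\,(T\,df)^h,\qquad c:=f+\frac uq\,\nu .
\]
Both take values in~$\R^2$ and are smooth up to the mirror curves, where $\omega$
vanishes. The point $c$ is the center of the sphere just mentioned.

\begin{lemma}\label{leomega}
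The form $\omega$ is closed. For tangent vectors $\xi,\eta$ to $M^+$,
\begin{equation}\label{pair}
 \langle\omega(\xi),dc(\eta)\rangle
   =\frac{u^2(\phi^2-\kappa^2)}{\pi q}\,\langle\xi,\eta\rangle .
\end{equation}
\end{lemma}

\begin{proof}
We have $T\,df=(q-2u)\,df-u\,d\nu$. Let $e_1,e_2$ be an orthonormal principal
frame at a point, with curvatures $\kappa_1,\kappa_2$, and put $u_j=du(e_j)$. Since
$dq(e_j)=\kappa_ju_j$,
\[
 d(T\,df)(e_1,e_2)=(\kappa_1+\kappa_2-2)(u_1e_2-u_2e_1)=0 .
\]
The tangential part of $dc(\eta)$ is $\frac uq(\phi-S)\eta$. As $dc(\eta)$ is
horizontal, the left side of \eqref{pair} equals
$\frac1\pi\langle T\xi,dc(\eta)\rangle$. Now use $S^2=\kappa^2$.
\end{proof}

By Lemma~\ref{lephi} the right side of \eqref{pair} is positive definite. So the
local primitives $F$ of~$\omega$ are charts from $M^+$ to~$\R^2$, and they differ by
translations. They define a flat metric on $M^+$ in which directions make sense
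globally. From here on, lengths, angles, straight lines and convexity refer to this
metric unless we say otherwise.

In these charts \eqref{pair} says that the derivative of $c$ is symmetric and
positive definite. Thus $c=\nabla\Phi$ for a locally defined, strictly convex
\emph{potential}~$\Phi$, which is unique up to a constant. In particular,
\begin{equation}\label{mono}
 \text{$\langle c,v\rangle$ has positive derivative along straight lines of direction $v$.}
\end{equation}

On the unduloid \eqref{und}, $T$ annihilates the meridians and equals $2u^*$ on the
parallels. There $c$ lies on the axis, and
\begin{equation}\label{omund}
 \omega=\frac{2w}\pi\sin^2\theta\,d\theta\;e ,
\end{equation}
where $e$ is a horizontal unit vector perpendicular to the axis.

\subsection{The completion}

Parametrize the upper half of each end by $(s,\theta)\in[0,\infty)\times[0,\pi]$, as
a graph over its asymptote. Compactify $M^+\cup\partial M^+$ by adding the arcs
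$E_i:=\{\infty\}\times[0,\pi]$. Then collapse the closure of each mirror curve to
a \emph{marked point}. The result is a compact surface $X$ with boundary
$\bigcup E_i$. Removing the boundary and the marked points leaves~$M^+$.

\begin{lemma}\label{leX}
The flat metric extends to $X$, with cone points and corners only at marked
points, and with finite positive angles. Each $E_i$ is a straight segment of
length $w_i$ with outer normal~$a_i$. The local potentials extend continuously
to~$X$. If $b_i$ is a point on the $i$th axis, then $\Phi-\langle b_i,F\rangle$ is
constant on~$E_i$.
\end{lemma}

\begin{proof}
On the $i$th end, $\omega$ differs from \eqref{omund} by exponentially decaying
terms. So $F$ extends continuously to~$E_i$, and maps it bijectively onto a
segment of length $w_i$ perpendicular to~$a_i$. Near an interior point of~$E_i$ we
can use $\langle F,e\rangle$ as a coordinate in place of~$\theta$. Since $F$ is a
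local diffeomorphism, $\langle F,a_i\rangle$ is then strictly monotonic in~$s$, and
it tends to a constant. Thus $F$ is a boundary chart near this point. On a
segment running perpendicularly into~$E_i$ we have
$\langle c,a_i\rangle\to+\infty$. So by \eqref{mono} the outer normal is~$a_i$.

Now let $\gamma$ be a mirror curve. In the induced metric of~$M$, let $\sigma$ be
arclength along~$\gamma$ and $t$ the distance from~$\gamma$. By Lemma~\ref{lephi},
\[
 T\partial_t=2\kappa t\,\kk+O(t^2),\qquad
 \nu(\sigma,t)=\nu(\sigma,0)-(1+\kappa)t\,\kk+O(t^2).
\]
These two vectors are orthogonal. Hence $(T\partial_t)^h=O(t^2)$, and its
component along $\nu(\sigma,0)$ is $2\kappa(1+\kappa)t^2+O(t^3)$. The primitive $F$ is
constant on~$\gamma$ and single-valued on a collar. Normalizing $F(\gamma)=0$, we
obtain
\[
 F=t^3\,W(\sigma,t),\qquad
 \langle W,\nu\rangle=\frac{2\kappa(1+\kappa)}{3\pi}\quad\text{at }t=0,
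\]
with $W$ smooth. By the asymptotics of the ends, on a collar of uniform width
$|W|$ is bounded below and $\partial_tW$ is bounded. So $|F|$ is strictly
increasing for small~$t$, and $(\sigma,|F|)$ are coordinates on the part
$0<|F|<\epsilon$ of a thin collar. Because $F$ is a local diffeomorphism, $\arg F$ is
strictly monotonic in~$\sigma$ for fixed~$|F|$.

If $\gamma$ is closed, this makes the collar a finite covering of a punctured
disk. If not, then $\arg F$ has limits as $\sigma\to\pm\infty$. These limits are the
directions of the adjacent segments~$E_i$, and they do not depend on~$|F|$. So the
collar is a sector of finite positive angle.

Finally, $d\Phi=\langle c,\omega\rangle$ is smooth up to the mirror curves and
vanishes along them. On the $i$th end, $c-b_i$ is an $O(s)$ multiple of~$a_i$ up to
an exponentially small error, and $\langle a_i,\omega\rangle$ decays exponentially.
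So $\langle c-b_i,\omega\rangle$ decays exponentially, which proves the claims
about~$\Phi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cells}

\subsection{Existence and uniqueness}

A \emph{saddle connection} is a straight segment in~$X$ which joins marked
points and has none in its interior. The $E_i$ are examples.

\begin{lemma}\label{lefin}
There is no closed straight line in $M^+$, and $X$ has only finitely many saddle
connections.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{mono}, since $c$ is single-valued. A compact
flat cone surface has finitely many saddle connections below any given length.
So it suffices to bound the length of straight segments in~$M^+$.

Let $Z_\epsilon$ be the compact set of points at distance at least $\epsilon$ from
$X\setminus M^+$. On $Z_\epsilon$ the map $c$ is bounded, and the derivative
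in~\eqref{mono} is bounded below. So the part of a straight segment
inside~$Z_\epsilon$ has bounded total length. It follows that a sufficiently long
segment contains a long subsegment which avoids~$Z_{2\epsilon}$.

If lengths were unbounded, we would thus find arbitrarily long segments
arbitrarily close to~$\partial X$. In the limit they give a component
of~$\partial X$ all of whose angles are~$\pi$. Its nearby parallels are closed straight
lines, a contradiction.
\end{proof}

We now cut $X$ into convex polygons. The construction is the edge flipping
known from Delaunay triangulations; see~\cite{bs} for the case of cone surfaces.
Different corners of a polygon may be the same marked point of~$X$.

\begin{theorem}\label{thcell}
The surface $X$ is cut by saddle connections into finitely many convex polygons,
called \emph{cells}, with no marked points in their interiors. Each cell $K$ has a
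point $c_K\in\R^2$ such that the following hold.\\
\ia\ If $K'$ is adjacent to $K$ across a side with outer normal~$n$, then
$c_{K'}-c_K$ is a positive multiple of~$n$.\\
\ii\ If $K_i$ is the cell with side $E_i$, then $c_{K_i}$ lies on the $i$th axis.\\
\iii\ A cell has angle $\pi$ only at a corner between two sides in~$\partial X$.\\
\iv\ The decomposition is invariant under each reflection of~$M$ in a vertical plane.
\end{theorem}

\begin{proof}
A maximal family of saddle connections with disjoint interiors cuts $X$ into
triangles. By Lemma~\ref{lefin} there are finitely many such triangulations. On
each closed triangle $D$ the potential $\Phi$ is continuous and convex. Let $L_D$
be the affine function which agrees with $\Phi$ at the corners, and let $c_D$ be
its gradient. The differences $L_D-\Phi$ fit together to a continuous function
$G\ge0$ on~$X$. We choose a triangulation which minimizes $\int_XG$.

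Let $D=PQR$ and $D'=PQR'$ be adjacent across $PQ$. They are distinct, since a
triangle has no parallel sides. Develop them into the plane and continue $\Phi$
across~$PQ$. Then $c_{D'}-c_D=\lambda n$, where $n$ is the outer normal of~$D$. We
claim that $\lambda\ge0$. Otherwise $L_{D'}<L_D$ on $D'\setminus PQ$. If the
quadrilateral $D\cup D'$ has angles less than $\pi$ at $P$ and~$Q$, then replacing
$PQ$ by $RR'$ decreases $\int G$. If its angle at~$P$, say, is at least~$\pi$, then
the segment $RP$ extends through $D'$ to a point $R''\ne Q$ of $QR'$. Convexity
of~$\Phi$ on $RR''$ gives
\[
 \Phi(R'')\ge L_D(R'')>L_{D'}(R'')\ge\Phi(R'').
\]
Both cases are impossible, and the claim follows.

Glue the triangles along exactly those sides where $\lambda=0$, and call the
resulting connected surfaces cells. Let $c_K$ be the common gradient on the
cell~$K$. Then \ia\ holds, and \ii\ follows from the last statement of
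Lemma~\ref{leX}.

Suppose that consecutive triangles of a cell, with common affine function~$L$,
fill a sector of angle at least~$\pi$ at a marked point~$P$. Take any short straight
segment through $P$ in the closed sector. On it, $\Phi-L$ is convex and nonpositive,
and vanishes at~$P$. So it vanishes identically. Since $\Phi$ is strictly convex
on~$M^+$, both halves of the segment lie in~$\partial X$. Thus the angle is
exactly~$\pi$ and lies between two boundary sides.

This proves \iii. It also shows that a cell has no interior marked points and has
convex boundary. By the Gauss--Bonnet formula a cell is either a convex polygon or
an annulus with straight boundary. The annulus is excluded by Lemma~\ref{lefin}.

Finally, let $G'$ come from another minimizing triangulation. All its jumps
$\lambda$ are nonnegative, so $\Phi+G'$ is convex on each triangle $D$ of the first
one. It agrees with $L_D$ at the corners. Hence $G'\le G$, and by symmetry $G'=G$.
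So the cells, which are the maximal regions where $\Phi+G$ is affine, do not
depend on any choice. A vertical reflection of~$M$ acts isometrically on~$X$ and
changes $\Phi$ only by an affine function. This gives~\iv.
\end{proof}

Joining the points $c_K$ of adjacent cells, and adding rays along the axes, gives
a graph in the plane. It is balanced when the side lengths are used as weights.

If there is only one cell, then by \ia\ all its sides lie in~$\partial X$, so that
$M^+$ is a disk. \emph{In positive genus there are therefore at least two cells},
and the points $c_K$ do not all coincide.

\subsection{A maximum principle}

For a unit vector $v\in\R^2$, call a cell \emph{$v$-maximal} if it maximizes
$\langle c_K,v\rangle$. Call a side of a cell a \emph{$v$-exit} if its outer normal
$n$ satisfies $\langle n,v\rangle>0$. Every cell has a $v$-exit. If a cell has only
one $v$-exit~$E$, it lies in the half-strip $E-[0,\infty)v$.

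\begin{lemma}\label{lemax}
\ia\ Each $v$-exit of a $v$-maximal cell is one of the~$E_i$.\\
\ii\ Suppose $\langle a_j,v\rangle\le0$ for all $j\ne1$. Then
$\langle a_1,v\rangle>0$ and $K_1\subset E_1-[0,\infty)v$. Moreover, any side of $K_1$
parallel to $v$ lies in~$\partial X$.
\end{lemma}

\begin{proof}
Part \ia\ is immediate from Theorem~\ref{thcell}\ia. In \ii, the only possible
$v$-exit of a $v$-maximal cell is~$E_1$. So $K_1$ is the only $v$-maximal cell, and
$E_1$ is its only $v$-exit. A cell adjacent to $K_1$ across a side parallel to~$v$
would be a second $v$-maximal cell.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The trigonometry of cells}

\subsection{A length estimate}

On the universal cover of $M^+\cup\partial M^+$, take the cousin \eqref{cousin} and set
\[
 p:=\tilde f\,(\kk+2u\nu)\,\tilde f^{-1}\in\R^3 .
\]
On the mirror curves this is the Hopf projection $\tilde f\kk\tilde f^{-1}$
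used in \cite{gks1,gks2}. We have $|p|^2=1-4uu^*\le1$. Using
$(\nu\times\xi)\times\kk=-q\xi-du(\xi)\nu$ and $(\nu\times\xi)\times\nu=\xi$, we compute
\begin{align*}
 \tilde f^{-1}dp(\xi)\tilde f
 &=2\,du(\xi)\nu-2uA\xi+2(\nu\times\xi)\times(\kk+2u\nu)\\
 &=-2uA\xi-2q\xi+4u\xi=-2T\xi .
\end{align*}
Thus $|dp|=2|T\,df|$ and $\langle p,dp\rangle=-2\langle\kk,T\,df\rangle$. This gives
the identity which links the cousin to the flat metric:
\begin{equation}\label{iso}
 |dp|^2-\langle p,dp\rangle^2=4\pi^2|\omega|^2 .
\end{equation}
Since $T$ vanishes on the mirror curves, $p$ is constant along each of them, with
value in~$\s^2$. The interior of a cell is simply connected. So $p$ is defined on
it, up to a rotation, and has a limit in $\s^2$ at each corner.

\begin{lemma}\label{lelen}
Let $P,Q$ be corners of a cell, and let $2\pi\rho\in[0,\pi]$ be the spherical
distance from $p(P)$ to $p(Q)$. Then
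\[
 \rho(1-\rho)\le|PQ| .
\]
If $PQ$ is the side $E_i$, then $\rho=\rho_i$.
\end{lemma}

\begin{proof}
Consider a path from $P$ to $Q$ through the interior of the cell, of length~$\ell$.
Along it put $r=|p|$ and $b=\min r$. If $b>0$, write $p=r\hat p$. By \eqref{iso} and
the Cauchy--Schwarz inequality,
\[
 2\pi|\omega|=\sqrt{(1-r^2)\,dr^2+r^2|d\hat p|^2}
 \ge\frac{\sqrt{(1-r^2)(r^2-b^2)}}{r}\,|dr|+b\,|d\hat p| .
\]
The function $r$ runs from $1$ to $b$ and back, and $\hat p$ travels at least
$2\pi\rho$. Hence
\[
 2\pi\ell\ge\int_{b^2}^1\frac{\sqrt{(1-t)(t-b^2)}}{t}\,dt+2\pi\rho b
   =\frac\pi2(1-b)^2+2\pi\rho b .
\]
For $b=0$ the same bound follows from $2\pi|\omega|\ge\sqrt{1-r^2}\,|dr|$. The right
side equals $2\pi\rho(1-\rho)+\frac\pi2(1-b-2\rho)^2$. Letting $\ell$ tend to $|PQ|$
gives the inequality.

The last claim is as in~\cite{gks1}. We may compute the distance along any half
parallel far out on the $i$th end. On a half neck of the asymptote,
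$\nu\times df$ is $\pm a_i$ times the arclength element of that surface, and the total
length is $\pi\rho_i$. So across half necks $\tilde f$ is multiplied, in the limit, by
$\exp(\pm\pi\rho_ia_i)$. Conjugation by this quaternion rotates $\kk$ through the
angle $2\pi\rho_i$.
\end{proof}

\subsection{Cells adjacent to an end}

Let $h(x):=\frac12-\sqrt{\frac14-x}$ for $0\le x\le\frac14$, so that $h(w_i)=\rho_i$. Put
$h(x):=\infty$ for $x>\frac14$. Write $E_i=PQ$. Lemma~\ref{lelen} and the triangle
inequality in~$\s^2$ show that each corner $R$ of~$K_i$ satisfies
\begin{equation}\label{lens}
 h(|PR|)+h(|QR|)\ge\rho_i .
\end{equation}
In other words, the corners of $K_i$ avoid a lens-shaped region around~$E_i$. To
express this in terms of angles we define
\[
 \psi_i:=\arccos(1-2\rho_i)\in\Big(0,\frac\pi2\Big],\qquad
 \bar\rho(\alpha):=\frac{2(1-\cos\alpha)}{2-\cos\alpha}.
\]

\begin{lemma}\label{lelens}
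\ia\ If $R$ is a corner of $K_i$ not on the line $PQ$, then
$\angle PRQ<\pi-\psi_i$.\\
\ii\ If $K_i$ lies in a triangle $D$ with base $E_i$ and other sides of lengths $x$
and~$y$, then $\rho_i\le h(x)+h(y)$. Equality implies $K_i=D$.\\
\iii\ If this triangle is isosceles with base angle~$\alpha$, then
$\rho_i\le\bar\rho(\alpha)$. Again equality implies $K_i=D$.
\end{lemma}

\begin{proof}
We drop the index $i$ from $\rho_i$, $w_i$ and~$\psi_i$.

\ia\ Put $x=|PR|$ and $y=|QR|$. If the angle is at least $\pi-\psi$, then
\begin{equation}\label{coslaw}
 w^2\ge x^2+y^2+2(1-2\rho)xy=(x+y)^2-4\rho xy .
\end{equation}
In particular $x,y<w$, so $0<h(x),h(y)<\rho$. Decreasing $x$ preserves
\eqref{coslaw}. By \eqref{lens} we may therefore assume $h(x)+h(y)=\rho$. With
$m:=h(x)h(y)>0$ we then have $x+y=w+2m$ and $xy=m(1-\rho+m)$. The right side of
\eqref{coslaw} becomes $w^2+4(1-\rho)m^2$, a contradiction.

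\ii\ The function $R\mapsto h(|PR|)+h(|QR|)$ is convex, and strictly convex where it
is finite. It equals $\rho$ at $P$ and~$Q$. Suppose it is at most $\rho$ at the apex
of~$D$. Then it is less than $\rho$ at all points of~$D$ other than the three
vertices. Since $K_i$ has a corner off the line~$PQ$, \eqref{lens} shows that this
corner is the apex. So the value at the apex is $\rho$, and $K_i=D$.

\iii\ Here $x=y=w/(2\cos\alpha)$. The inequality $\rho\le2h(x)$ means
$x\ge\frac\rho2(1-\frac\rho2)$, that is,
\begin{equation}\label{cosal}
 \cos\alpha\le\frac{2(1-\rho)}{2-\rho}.
\end{equation}
This is equivalent to $\rho\le\bar\rho(\alpha)$.
\end{proof}

\subsection{Bounds for any number of ends}

\begin{theorem}\label{thwedge}
Let $M$ be a coplanar $k$-unduloid of any genus, with $k\ge3$. Suppose that each
of $a_2,\dots,a_k$ makes an angle at most $\alpha\in(0,\pi/2)$ with~$-a_1$. Then
\[
 \rho_1\le\frac{2(1-\cos\alpha)}{2-\cos\alpha},
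\]
and equality is possible only in genus zero.
\end{theorem}

\begin{proof}
Lemma~\ref{lemax}\ii\ applies to both unit vectors which make the angle
$\frac\pi2-\alpha$ with~$a_1$. The two half-strips intersect in the isosceles triangle
$D$ over~$E_1$ with base angle~$\alpha$. So the bound follows from
Lemma~\ref{lelens}\iii. If equality holds then $K_1=D$. By Lemma~\ref{lemax}\ii\ all
sides of $K_1$ then lie in~$\partial X$, and there is only one cell.
\end{proof}

The bound has content for $\alpha\le\arccos\frac23$. In this range it is attained by
the genus zero triunduloid with $\rho_1=\bar\rho(\alpha)$ and
$\rho_2=\rho_3=\rho_1/2$.

\begin{proposition}\label{prsum}
A coplanar $k$-unduloid of positive genus satisfies
\[
 \psi_1+\dots+\psi_k<(k-2)\pi .
\]
\end{proposition}

\begin{proof}
Let $I_K\subset\s^1$ be the set of $v$ for which the cell $K$ is $v$-maximal. These
sets cover the circle. Since the $c_K$ do not all coincide, each $I_K$ is an
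intersection of closed half-circles, and its measure $|I_K|$ is at most~$\pi$. There
are three cases.

If $K$ has no side in $\partial X$, then $I_K$ is empty by Lemma~\ref{lemax}\ia.

Suppose that $K$ has exactly one such side, $E_i=PQ$. Let $R$ be a corner off the
line~$PQ$. For each $v\in I_K$ the cell lies in $E_i-[0,\infty)v$, so the ray from
$R$ in direction $v$ meets~$E_i$. Hence $|I_K|\le\angle PRQ<\pi-\psi_i$ by
Lemma~\ref{lelens}\ia.

If $K$ has at least two such sides, then $|I_K|\le\pi\le\sum(\pi-\psi_i)$, where the
sum runs over these sides.

Adding over all cells gives $2\pi\le\sum_{i=1}^k(\pi-\psi_i)$. Suppose equality
holds. Then each cell with a side in~$\partial X$ has exactly two such sides, all
$\psi_i$ equal $\pi/2$, and $k=4$. Moreover $I_K$ is a half-circle for these cells,
so all points $c_K$ lie on a line. Every interior side is perpendicular to this
line. Thus every cell has a side in~$\partial X$, and there are exactly two cells.
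The interior sides of either cell all have the same outer normal. By
Theorem~\ref{thcell}\iii\ there is only one such side. So $X$ consists of two
triangles glued along one side, and the genus is zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Triunduloids}

\subsection{The spherical triangle inequalities}

\begin{theorem}\label{thtri}
Three numbers $\rho_1,\rho_2,\rho_3\in(0,\frac12]$ are the neckradii of a triunduloid of
some genus if and only if they satisfy~\eqref{tri}. For a triunduloid of positive
genus all four inequalities are strict, and
\begin{equation}\label{posgen}
 \rho_1+\rho_2+\rho_3+2\sqrt{\rho_1\rho_2\rho_3}<1 .
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{thzero}\ia\ we only need to prove the last sentence. So let $M$ be a
triunduloid of positive genus. It is coplanar by Theorem~\ref{thkks}.

The axes are not all parallel, for otherwise a vector perpendicular to them would
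contradict Lemma~\ref{lemax}\ia. By balancing there is thus a triangle $D$ whose
sides have lengths $w_i$ and outer normals~$a_i$. Place it so that its first side
is~$E_1$.

Let $v$ be the unit vector with $\langle a_2,v\rangle=0$ and $\langle a_1,v\rangle>0$.
Then $\langle a_3,v\rangle<0$, so Lemma~\ref{lemax}\ii\ applies to~$v$. It also applies
to the corresponding vector perpendicular to~$a_3$. The two half-strips intersect
in~$D$, so $K_1\subset D$. Lemma~\ref{lelens}\ii\ now gives
\[
 \rho_1\le h(w_2)+h(w_3)=\rho_2+\rho_3 .
\]
Equality would imply $K_1=D$. By Lemma~\ref{lemax}\ii\ there would then be only one
cell, which is impossible in positive genus. The same argument applies to the
other two ends.

Finally, $\sqrt{\rho_i}=\sin(\psi_i/2)$, and $\psi_1+\psi_2+\psi_3<\pi$ by
Proposition~\ref{prsum}. The angles $\beta_i$ of any Euclidean triangle satisfy
\[
 \sum\sin^2\frac{\beta_i}2+2\prod\sin\frac{\beta_i}2=1 .
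\]
Choosing a triangle with $\beta_i>\psi_i$ for all $i$ proves~\eqref{posgen}.
\end{proof}

For three equal neckradii the bound is $\frac13$ in genus zero, while \eqref{posgen}
gives $\frac14$ in positive genus. Proposition~\ref{prring} below provides
examples of genus one with neckradius approaching $\bar\rho(\pi/6)=0.236\ldots$.

\subsection{Isosceles surfaces}

An \emph{isosceles} triunduloid has a vertical mirror plane. This plane contains
the axis $a^S$ of one end, the stem, of neckradius~$\rho^S$. It interchanges the two
arms, which have neckradius $\rho^A$ and make an angle $\alpha\in(0,\pi/2)$
with~$-a^S$. The bounds which \cite{gk} proves in genus zero now hold in general.

\begin{corollary}\label{coiso}
An isosceles triunduloid of any genus satisfies
\[
 \rho^A\le\frac{1-\cos\alpha}{2-\cos\alpha},\qquad
 \rho^S\le\min\Big\{\frac{\cos\alpha}{2-\cos\alpha},\,
   1-\frac{\cos\alpha}{2-\cos\alpha}\Big\}.
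\]
Equality occurs only in genus zero.
\end{corollary}

\begin{proof}
Balancing reads
\begin{equation}\label{isobal}
 \rho^S(1-\rho^S)=2\cos\alpha\;\rho^A(1-\rho^A).
\end{equation}
The inequalities \eqref{tri} say that $\rho^S\le\min\{2\rho^A,1-2\rho^A\}$, or
equivalently $\rho^S(1-\rho^S)\le2\rho^A(1-2\rho^A)$. By \eqref{isobal} this is in turn
equivalent to $\rho^A\le\bar\rho(\alpha)/2$. The same equivalences hold for the strict
inequalities. Since $\rho^S$ increases with $\rho^A$ in \eqref{isobal}, the bound on
$\rho^S$ follows.
\end{proof}

\subsection{Cylindrical ends}

\begin{corollary}\label{cocyl}
A triunduloid of positive genus has no cylindrical end. A coplanar $k$-unduloid of
any genus with $k=3$ or $k=4$ has at least one end which is not cylindrical.
\end{corollary}

\begin{proof}
The inequalities $\rho_1<\rho_2+\rho_3<1-\rho_1$ give $\rho_1<\frac12$. The second claim
follows from Proposition~\ref{prsum} and Theorem~\ref{thzero}\ii.
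\end{proof}

Only cylindrical ends have finite total absolute curvature. So among almost
embedded \cmc\ surfaces of finite topology with at most three ends, only the
sphere and the cylinder have finite total absolute curvature. Schoen asked
whether this is true for any number of ends. The experiments of~\cite{gks3} suggest
that it is not, and Kusner, Leach and Mazzeo have announced a construction of
counterexamples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rectangular surfaces}

A \emph{rectangular} $4$-unduloid is coplanar and has two perpendicular vertical
mirror planes. One contains the axes of ends $1$ and~$3$ and interchanges ends $2$
and~$4$. The other has the reverse roles. Thus $a_3=-a_1$, $a_4=-a_2$, $\rho_3=\rho_1$
and $\rho_4=\rho_2$.

\subsection{Surfaces of genus one}

We first construct the surfaces which will show that our bound is sharp.
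Gro\ss e-Brauckmann and Polthier found surfaces of this type numerically, as
reported in~\cite{gk}. The proof is a symmetric version of Ratzkin's end-to-end
gluing~\cite{rat}.

\begin{proposition}\label{prring}
Let $k=3$ or $4$, let $\alpha_k=\frac\pi2-\frac\pi k$, and let
$0<\rho<\bar\rho(\alpha_k)$. There are coplanar $k$-unduloids of genus one, with the
symmetry of a regular $k$-gon and with axes in vertical mirror planes, whose common
neckradius is arbitrarily close to~$\rho$.
\end{proposition}

\begin{proof}
Define $\rho^A$ by \eqref{isobal} with $\rho^S=\rho$ and $\alpha=\alpha_k$. The value
$\rho^S=\bar\rho(\alpha_k)$ would give $\rho^A=\bar\rho(\alpha_k)/2$, so we have
$\rho^A<\bar\rho(\alpha_k)/2$. By the proof of Corollary~\ref{coiso}, the triple
$(\rho,\rho^A,\rho^A)$ satisfies \eqref{tri} strictly. Theorem~\ref{thzero}\ia\ gives a
smooth family $Y_t$ of genus zero triunduloids with neckradii
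$(\rho,\rho^A+t,\rho^A+t)$, for small~$|t|$. They are isosceles by the uniqueness in
that theorem. By \eqref{isobal} their angle $\alpha$ is strictly monotonic in~$t$,
and it equals $\alpha_k$ at $t=0$.

We work with objects invariant under the two reflections of~$Y_0$. Let $z$ range
over the invariant triples of unduloids close to the asymptotes of~$Y_0$. None of
these is a cylinder. Choose invariant immersions $Y(z)$, smooth in~$z$, whose ends
are exactly the unduloids~$z$, such that $Y_0$ is a small normal graph over one of
them. Parametrize these ends by $(s,\theta)\in[0,\infty)\times\s^1$, with $s$
proportional to meridian arclength and with the necks at the integers.

Let $\mathcal B^m$ be the space of invariant functions $\eta$ with $e^{\delta s}\eta$ in
the Sobolev space~$H^m$. Let $\cH(z,\eta)$ be the mean curvature, minus~$1$, of the
normal graph of $\eta$ over~$Y(z)$. Near $Y_0$ this is a smooth map from pairs
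$(z,\eta)$ with $\eta\in\mathcal B^6$ to~$\mathcal B^4$. Since $Y_0$ is nondegenerate,
for small $\delta>0$ the differential of $\cH$ at~$Y_0$ is surjective with
finite-dimensional kernel, and the zeros of $\cH$ parametrize the nearby \cmc\
surfaces \cite[Sect.~3]{kmp}. (Averaging over the reflections gives the
invariant version.) Thus the $Y_t$ form a path of zeros of~$\cH$.

Let $N$ be a large integer. On the arms, write
$\eta^*(s,\theta):=\eta(2N-s,\theta)$ for the reflection in the $N$th neck. Take a
cutoff function $\chi(s)$ which vanishes near $s=0$ and equals $1$ for $s\ge1$. Take
another, $\zeta(s)$, which equals $1$ for $s\le N-1$, vanishes for $s\ge N+1$, and
satisfies $\zeta+\zeta^*=1$. We choose $\zeta$ to be a translate of a fixed function.
Define
\[
 \mathcal E_N(z,\eta):=\zeta\,\big[\cH(z,\eta+\chi\eta^*)-\cH(z,\eta)
    -\chi\,\cH(z,\eta)^*\big]
\]
on the arms, and $\mathcal E_N:=0$ elsewhere.

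On the ends $\cH(z,0)=0$, and $\cH$ commutes with the reflection. So for $s\le1$ the
bracket is bounded by the size of~$\eta^*$. For $1\le s\le N+1$ it vanishes if
either $\eta$ or $\eta^*$ does, so it is bounded by the product of their sizes. On
each unit interval in~$s$ its $H^4$ norm is therefore $O(e^{-2\delta N})$. The same
holds for its derivative with respect to $(z,\eta)$. Hence $\mathcal E_N$ has
$C^1$~norm $O(e^{-\delta N})$ as a map into~$\mathcal B^4$, on a fixed neighborhood
of~$Y_0$.

By the implicit function theorem, $\cH+\mathcal E_N$ has a continuous path of zeros
which converges uniformly to the path $Y_t$ as $N\to\infty$. For large $N$ one of
these zeros $(z,\eta)$ has arm angle exactly~$\alpha_k$. Its stem neckradius tends
to~$\rho$ as $N\to\infty$.

We claim that $\cH(z,\eta+\chi\eta^*)=0$ up to $s=N+1$. For $s\ge N+1$ the equation
$\cH+\mathcal E_N=0$ says that $\cH(z,\eta)=0$. For $s\le N-1$ it therefore says that
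$\cH(z,\eta+\chi\eta^*)=\chi\,\cH(z,\eta)^*=0$. For $|s-N|\le1$ the bracket $J$ is
symmetric, and $\cH(z,\eta)=-\zeta J$. Hence
\[
 \cH(z,\eta+\eta^*)=J+\cH(z,\eta)+\cH(z,\eta)^*=J-\zeta J-\zeta^*J=0 .
\]

So the graph of $\eta+\chi\eta^*$, with its arms cut off at $s=N$, is a \cmc\ surface
which extends smoothly by reflection across the two neck planes. Each of these
planes makes the angle $\frac\pi2-\alpha_k=\frac\pi k$ with the vertical mirror plane
of the stem. Thus $k$ reflected copies close up to a ring of genus one with
$k$~ends. Like the truncated~$Y_0$, each copy bounds an immersed solid together
with two disks in the neck planes. These solids fit together, so the ring is almost
embedded.
\end{proof}

\subsection{The optimal bound}

\begin{theorem}\label{threct}
A rectangular $4$-unduloid of positive genus satisfies
\begin{equation}\label{rectq}
 \Big(\frac{1-\rho_1}{2-\rho_1}\Big)^2+\Big(\frac{1-\rho_2}{2-\rho_2}\Big)^2\ge\frac14 .
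\end{equation}
The supremum of $\rho_1+\rho_2$ over the rectangular $4$-unduloids of all genera is
\[
 2\bar\rho\Big(\frac\pi4\Big)=\frac{12-4\sqrt2}{7},
\]
and it is approached in genus one.
\end{theorem}

\begin{proof}
Let the genus be positive. If $K_1=K_2$, then by Theorem~\ref{thcell}\iv\ all four
$K_i$ coincide. By Lemma~\ref{lemax}\ia\ this cell is then $v$-maximal for every~$v$,
so all points $c_K$ coincide. This is impossible, and hence $K_1\ne K_2$.

For $\beta\in(0,\pi/2)$ put $v=\cos\beta\,a_1+\sin\beta\,a_2$. By Lemma~\ref{lemax}\ia,
either $K_1$ or $K_2$ is $v$-maximal. Suppose $K_1$ is. Its only $v$-exit is then~$E_1$,
so it lies in the half-strip $E_1-[0,\infty)v$. By symmetry it also lies in the
mirror image of this half-strip. Thus it lies in the isosceles triangle over $E_1$
with base angle $\frac\pi2-\beta$, and Lemma~\ref{lelens}\iii\ gives
$\rho_1\le\bar\rho(\frac\pi2-\beta)$. In the same way, $\rho_2\le\bar\rho(\beta)$ if $K_2$ is
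$v$-maximal.

So the two inequalities $\rho_1\le\bar\rho(\frac\pi2-\beta)$ and $\rho_2\le\bar\rho(\beta)$
define closed sets which cover the interval $(0,\pi/2)$. Neither set is the whole
interval, because $\bar\rho(0)=0$. Hence both inequalities hold for some~$\beta$. By
\eqref{cosal} they read
\[
 \sin\beta\le\frac{2(1-\rho_1)}{2-\rho_1},\qquad
 \cos\beta\le\frac{2(1-\rho_2)}{2-\rho_2},
\]
and \eqref{rectq} follows.

The function $(1-\rho)^2/(2-\rho)^2$ is decreasing on $[0,\frac12]$. It is also concave
there, since its second derivative is $2(2\rho-1)/(2-\rho)^4$. It takes the value
$\frac18$ at $\bar\rho(\pi/4)=(6-2\sqrt2)/7$. So \eqref{rectq} implies
$\rho_1+\rho_2\le2\bar\rho(\pi/4)$. In genus zero the stronger bound
$\rho_1+\rho_2\le\frac12$ holds by~\cite{gk}. Finally, the surfaces of
Proposition~\ref{prring} with $k=4$ are rectangular, and their neckradius sums
approach $2\bar\rho(\pi/4)$.
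\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
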